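\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title{Semistable mod 2 representations up to level 109}
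\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under GRH, we classify the irreducible semistable mod 2 representations of $G_\Q$ when the product $N$ of the bad primes is at most $103$, or is $107$ or $109$. Brumer and Kramer had reached $N\le 79$ and $N=97$.
\end{abstract}

\maketitle

\section{Introduction}
This note carries the classification in \cite{BK} to larger sets of bad primes. We let $N$ be odd and squarefree and $q$ a prime factor of $N$. The groups $C_n$, $D_n$, $\cA_n$, $\cS_n$ are cyclic, dihedral of order $2n$, alternating and symmetric. GRH is assumed throughout.

\begin{Def}[\cite{BK1}]
A Galois extension of $\Q$ is $(2,N)$-{\em controlled} if it is unramified outside $2N\infty$, its inertia groups $\langle\sigma_q\rangle$ over each $q$ have order at most 2, and its ramification groups over 2 satisfy $\cI^u=1$ for $u>1$, in the upper numbering of \cite{Ser}.
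\end{Def}

Let $L$ be the largest such extension and $G=\Gal(L/\Q)$. An $\F_2[G_\Q]$-module is {\em semistable}, with bad primes dividing $N$, when the action factors through $G$. The main example is $A[2]$, for a semistable abelian variety $A_{/\Q}$ with good reduction outside $N$ \cite{Fo,Gro}. Irreducible modules factor through $\overline G=G/O_2(G)$, where $O_2(G)$ is the largest normal 2-subgroup.

Brumer and Kramer \cite[Thm.~6.3]{BK} found these irreducibles for $N\le79$ and $N=97$. The value $69$ is in their range but in none of their lists, so we include it.

\begin{theorem}[GRH]\label{main}
For each $N$ below, $\overline G$ is the group shown. Each dihedral factor is cut out by the odd part of the ray class field modulo $2$ of $\Q(\sqrt\Delta)$, and each simple factor by $J_0^+(N)[2]$. The last column lists the dimensions of all irreducible semistable $\F_2[G_\Q]$-modules whose bad primes have product $N$.
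\begin{center}\small
\begin{tabular}{|c||c|c|l|}
\hline
$N$&$\overline G$&$\Delta$&dimensions\\ \hline
$69$&$D_3$&$-23$&none\\
$83$&$D_9$&$-83$&$2,6$\\
$85$&$1$&&none\\
$87$&$D_3\times D_3$&$-87,\,-29$&$2,4$\\
$89$&$D_3$&$-89$&$2$\\
$91$&$D_3$&$-91$&$2$\\
$93$&$D_3$&$-31$&none\\
$95$&$D_3$&$-19$&none\\
$101$&$D_3\times D_7$&$101,\,-101$&$2,6,12$\\
$103$&$D_5\times\cA_5$&$-103$&$4,4,4,8,8,16$\\
$107$&$D_9\times\cA_5$&$-107$&$2,4,4,6,8,8,24,24$\\
$109$&$D_3\times\SL_2(\F_8)$&$-109$&$2,6,8,12,12,16,24$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Together with \cite{BK}, this settles every $N\le103$ and every prime below $113$. Odlyzko's bounds make $L$ finite for $N\le123$, and six such values remain open; see \S\ref{open}. From now on, $N$ is one of the twelve values in the theorem.

The use of discriminant bounds for this purpose goes back to Fontaine \cite{Fo}; see also \cite{BK1,Sch}. As in \cite{BK}, we start from a large explicit subfield $F$ of $L$. There $[L\!:\!F]$ is small enough to be handled by ray class computations. Here our bound on $[L\!:\!F]$ is as large as $4018$, and we do not try to find $L$. Instead we show that every chief factor of $G$ inside $\Gal(L/F)$ is a 2-group. A polynomial attached to wild inertia in \S\ref{local} shows how much of $F$ can be adjoined to a hypothetical field without raising its root discriminant.

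The analytic bounds are collected in \S\ref{bounds} and $F$ is built in \S\ref{known}. Three groups that escape the general estimates are treated in \S\ref{stems}. Nonabelian chief factors are excluded in \S\ref{nonab} and those of odd order in \S\ref{odd}. Eliminating groups by means of tables of fields is familiar from work on unramified extensions, such as \cite{KK}. Dihedral representations of prime level are studied in \cite{KM}.

Our outside inputs are Serre's modularity conjecture, the list of simple groups of order below $4080$, and published tables: quadratic class numbers and units, Hecke polynomials, and the minimal root discriminants of \cite{JR}.

\section{Inertia at 2}\label{local}
Let $E\subseteq L$ be finite and Galois over $\Q$. At a prime over 2, write $\cD\supseteq\cI\supseteq\cP$ for the decomposition, inertia and wild inertia groups. Let $\phi$ be a Frobenius, $t=[\cI\!:\!\cP]$, and $\tau\in\cI$ an element of order $t$. With $\cI^u=\cI$ for $-1<u\le0$, the root discriminant satisfies
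\begin{equation}\label{beta}
\ord_2(\varrho_E)=2-\beta,\qquad \beta=\beta(E)=\int_{-1}^1\frac{du}{|\cI^u|}\ \ge\ \frac{1+1/t}{|\cP|}.
\end{equation}
Call $E$ {\em plain} if $\tau$ centralizes $\cP$. This is automatic when $t=1$.

\begin{lemma}\label{poly}
\begin{enumerate}[{\rm i)}]
\item If $E$ is plain, then $\cP$ is elementary abelian and the minimal polynomial $g_E\in\F_2[x]$ of $\phi$ on $\Hom(\cP,\pm1)$ has degree $\log_2|\cP|$. A compositum of plain fields is plain, and its polynomial is the least common multiple of theirs.
\item If some Galois subfield of $E$ has tame degree $3$ and is not plain, then $[\cP\!:\!\cI^u]\ge4$ for $u>1/3$. Hence $\beta\ge3/|\cP|$, and $\beta\ge10/(3|\cP|)$ if $t=3$.
\item If $i\in E$, then $\cI^1$ is central in $\cI$ and $\phi^f$ fixes at most $2^f$ of its elements.
\end{enumerate}
\end{lemma}

\proof
i) In the 2-group $\cI/\langle\tau\rangle\simeq\cP$, upper number 1 is lower number 1. So this group is elementary abelian, with its only break at 1. Over $\Q_2^{nr}$, the corresponding field is generated by square roots of elements $1+2a$, where the residue of $a$ runs over a finite $\phi$-stable subgroup of $\overline\F_2$. Such a subgroup is the kernel of $g(\phi)$ for a unique $g\in\F_2[x]$ with $g(0)=1$, and has order $2^{\deg g}$. Sums of subgroups correspond to least common multiples.

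ii) The group $\cI$ has a quotient $\cA_4$. Its wild break in the lower numbering is at most 3, odd and prime to 3, by \cite[IV, \S2]{Ser}. So the break is 1, with upper number $1/3$.

iii) As the last nontrivial ramification group, $\cI^1$ is central in $\cP$. It embeds in $\overline\F_2$ in such a way that $\tau$ acts by a scalar and $\phi$ by $x\mapsto ax^2$. The scalar is 1, because $\cI^1$ maps onto the inertia group of $\Q(i)$. \qed

\medskip
The next lemma is a standard count in class field theory.

\begin{lemma}\label{grow}
Let $K\subseteq L$ have signature $(r_1,r_2)$.
\begin{enumerate}[{\rm i)}]
\item If $K/\Q$ is Galois and unramified at $2$, with residue degree $f$, then $K(\sqrt{\cO_K^\times})$ lies in $L$ and has degree $2^{r_1+r_2}$ over $K$. It has $t=1$ and $g\mid x^f+1$.
\item Suppose the Galois closure of $K$ has $t=1$. Let $j$ be the number of $\cI$-orbits on the embeddings of $K$, and $u$ the number of primes of $K$ over $N$ unramified over $\Q$. Then $\dim\Hom(\Gal(L/K),\F_2)\ge j-r_2+u$.
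\end{enumerate}
\end{lemma}

\proof
In both cases $\psi_{K_\lambda/\Q_2}(1)=1$ for $\lambda\mid2$. So an abelian extension of $K_\lambda$ obeys the ramification bound exactly when its conductor divides $\lambda^2$; compare \cite[Lem.~5.8]{BK}. This gives (i). For (ii), take the modulus formed by all $\lambda^2$, the $u$ unramified primes and the real places. Its group of residues and signs has 2-rank $j+u+r_1$, while the units have 2-rank $r_1+r_2$. \qed

\section{Discriminant bounds}\label{bounds}
For $b>0$, let $\Phi(x)=(1-x/b)\cos(\pi x/b)+\pi^{-1}\sin(\pi x/b)$ on $[0,b]$, and $\Phi(x)=0$ for $x>b$. The explicit formula \cite{Od,Poi} gives, for $K$ of degree $n$,
\begin{equation}\label{EF}
\log|d_K|\ge n(\gamma+\log8\pi-h_b)+r_1\kappa_b-A_b+\sum_\gp\omega({\rm N}\gp).
\end{equation}
Here $\omega(z)=2\log z\sum_{j\ge1}\Phi(j\log z)z^{-j/2}\ge0$ and
$$
\kappa_b=\int_0^\infty\frac{\Phi(x)\,dx}{2\cosh(x/2)},\qquad A_b=\frac{256\pi^2b\cosh^2(b/4)}{(b^2+4\pi^2)^2},
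$$
$$
h_b=\int_0^\infty\frac{(1-\Phi(x))\,dx}{2\sinh(x/2)}=\sum_{a=\frac12,\frac32,\dots}\frac{\pi^2}{\pi^2+a^2b^2}\left(\frac1a-\frac{2b(1+e^{-ab})}{\pi^2+a^2b^2}\right).
$$
For stem fields we take $b=4$ and obtain
\begin{equation}\label{stem}
\log|d_K|>2.679\,n+0.697\,r_1-7.82+\sum_\gp\omega({\rm N}\gp).
\end{equation}
At $z=2,3,4,5,7,9,13,17$, the value $\omega(z)$ then exceeds $1.43$, $1.09$, $0.87$, $0.71$, $0.49$, $0.35$, $0.18$, $0.10$ respectively.

For Galois fields we use these upper bounds.
\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$b$&8&10&12&14&16&18&20\\
$h_b$&.57537&.43791&.34268&.27438&.22400&.18592&.15653\\
$A_b$&26.72&48.84&91.29&175.22&345.3&697.6&1440.9\\ \hline
$b$&22&24&26&28&30&32&34\\
$h_b$&.13345&.11501&.10008&.08784&.07768&.06916&.06195\\
$A_b$&3036.5&6513.5&14194&31366&70186&158820&363000\\ \hline
\end{tabular}
\end{center}
Put $\delta_N=\gamma+\log2\pi-\frac12\log N=2.415093-\frac12\log N$. Since $\varrho_E\le2^{2-\beta}\sqrt N$,
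\begin{equation}\label{gal}
[E\!:\!\Q]\,(\delta_N+\beta(E)\log2-h_b)\le A_b.
\end{equation}
Let $B_N(\beta)$ be the best resulting bound on $[E\!:\!\Q]$ when $\beta(E)\ge\beta$. It increases with $N$. In particular $L$ is finite, and for all our $N$,
\begin{equation}\label{unif}
B_N(2),\ B_N(1),\ B_N(\tfrac56),\ B_N(\tfrac23),\ B_N(\tfrac35),\ B_N(\tfrac5{12})\ <\ 31,\ 143,\ 234,\ 484,\ 641,\ 2090
\end{equation}
respectively.

Jones and Roberts \cite[\S4]{JR} determine the least root discriminant of a Galois field with each of the following groups, to two decimals.
\begin{equation}\label{JR}
\begin{array}{c|c|c|c|c|c|c|c}
\cS_5&\PSL_2(7)&\cA_6&\cS_6&\F_3^2\rtimes D_4&\F_3^2\rtimes\GL_2(3)&\F_3^3\rtimes\cS_4&\cS_3\wr\cS_3\\ \hline
24.18&32.25&31.66&33.50&21.76&27.88&30.37&36.26
\end{array}
\end{equation}
The last four entries are their 6T13, 9T26, the smaller of 9T29 and 9T30, and 9T31. They also find that a sextic $\cS_6$-field has root discriminant above $4.9$.

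\section{A large controlled field}\label{known}
Let $k$ be generated by $i$ and the $\sqrt q$. It is the maximal abelian subfield of $L$, so $G^{ab}$ has exponent 2. We build Galois fields $F_1\subseteq F_2\subseteq F$, of degrees $n_1$, $n_2$, $n_F$.

\medskip
{\bf The field $F_1$.} An abelian extension of odd degree of a quadratic subfield of $k$ lies in $L$ exactly when its conductor divides 2. Let $F_1$ be the compositum of $k$ with all these extensions. The class numbers and units of the quadratic fields show that they are just the dihedral fields of Thm.~\ref{main}. The field $F_1$ is plain, with $g=x+1$. It has $t=3$ for $N=83,91,95,101,107$ and $t=1$ otherwise. Its residue degree at 2 divides 2 unless $N=69,87,93,103$. The Sylow 2-subgroups of $\Gal(F_1/\Q)$ have exponent 2. Among the cubic subfields, only those with $\Delta=-29,-89,-109$ are wildly ramified at 2.

\medskip
{\bf The field $F_2$.} It is not needed for $N=69,87,95$. For $N=103$ put $F_2=F_1$. Otherwise adjoin to $F_1$:
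\begin{enumerate}[i)]
\item for $N=85,91,93$, the square roots of the units of the biquadratic subfield of $k$ unramified at 2;
\item for $N=89,101,109$, the ring class field of conductor 2 of $\Q(\sqrt{-N})$, of degree $48$, $56$, $24$ over $\Q$;
\item for $N=83,107$, the square roots of the conjugates of a fundamental unit of norm 1 in the cubic field of discriminant $-N$.
\end{enumerate}
Then $F_2$ is plain, with the same $t$ as $F_1$ and $g\mid(x+1)^2$. In case (ii), the decomposition group of the ring class field is $D_4$ and $g=(x+1)^2$. For $N=91$ also $g=(x+1)^2$, because $\Q(\sqrt{13})$ has a unit of norm $-1$, and $\Gal(F_2/\Q)\simeq D_4\times\cS_3$.

For $N=89,91,101,107$, the 2-part of the local degree of $F_2$ at 2 is at most 8. For $N=107$ this holds because the three conjugate units have product 1 and one of them lies in $\Q_2$.

\medskip
{\bf The field $J$.} The characteristic polynomials of $T_2$ on $S_2(\Gamma_0(N))$ reduce mod 2 as follows \cite{St}.
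\begin{equation}\label{T2}
\begin{array}{c|l||c|l}
83&x^3(x+1)^4&101&x^2(x+1)^6\\
85,\,89&(x+1)^7&107&x^3(x+1)^2(x^2+x+1)^2\\
91&x^6(x+1)&109&(x+1)^2(x^3+x+1)^2
\end{array}
\end{equation}
For $N=103,107,109$, the newform of $J_0^+(N)$ has Hecke ring $\Z[a_2]$, where $a_2$ is a root of $x^2+3x+1$, $x^2+x-1$, $x^3+2x^2-x-1$ respectively. Its mod 2 representation takes values in $\SL_2(\F_4)$ or $\SL_2(\F_8)$. By Deligne's theorem \cite[Thm.~2.5]{Ed}, its restriction to $\cD$ is triangular, with unramified diagonal characters sending $\phi$ to $\bar a_2^{\pm1}$.

The order of $\bar a_2$ is 3 or 7, and is prime to the residue degree of $F_1$. So the image is neither reducible nor dihedral, and is the full $\SL_2$ by Dickson's theorem. Let $J$ be the field it cuts out. It has $t=1$ and is ramified at 2, since $B_N(2)<60$. Hence $g_J$ is irreducible, of degree 2 or 3. For the other $N$, put $J=\Q$.

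\begin{lemma}\label{serre}
Suppose $E\subseteq L$ has group $\SL_2(\F_{2^a})$, with $a=2$ or $3$, and has $t=1$ and $g_E$ irreducible of degree $a$. Then $g_E$ divides the characteristic polynomial of $T_2$ mod $2$.
\end{lemma}

\proof
The natural representation is absolutely irreducible, with trivial determinant and conductor dividing $N$. The ramification bound at 2 makes its Serre weight 2. By \cite{KW,Kis}, with Carayol's lemma \cite{Car} for the character, it arises from an eigenform in $S_2(\Gamma_0(N))$. It is wildly ramified at 2, so the form is ordinary \cite[Thms.~2.5, 2.6]{Ed}. Thus $\phi$ acts on the characters of $\cP$ through $\bar a_2^{\,2}$. \qed

\medskip
{\bf The field $F$.} For $N=83,85,89,91,107,109$, put $F=F_2J$.

For $N=69,87,95,103$, put $F=F_1J\,K(\sqrt{\cO_K^\times})$. Here $K$ is the Hilbert class field of $\Q(\sqrt{-N})$ if $N\ne69$, and that of $\Q(\sqrt{-23})$ with $\sqrt{-3}$ adjoined if $N=69$. Its degree is $12,12,16,10$ respectively.

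For $N=93,101$, let $K$ be the cubic subfield of $F_1$ and $W$ the 2-dimensional $\F_2$-module it defines. By Shapiro's lemma,
$$\Hom(\Gal(L/K),\F_2)=\Hom(G,\F_2)\oplus H^1(G,W).$$
If $N=93$, Lemma \ref{grow}ii applies with $j=3$, $r_2=1$, $u=3$, so $\dim H^1(G,W)\ge2$. We adjoin to $F_2$ the resulting field with group $W^2\rtimes\cS_3$. Its polynomial divides $x^2+x+1$, since 2 is inert in $K$.

If $N=101$, then $K$ is totally real and $(2)=\lambda^3$. The admissible conductor is now $\lambda^4$, and the count in Lemma \ref{grow}ii holds with $j=2$, $u=1$. So $H^1(G,W)\ne0$, and we adjoin to $F_2$ the resulting $\cS_4$-field.

\medskip
In all cases $F/F_1J$ is a 2-extension, and $F$ is plain unless $N=101$. In the next table, $w$ bounds the order of wild inertia in $F$ and $R$ bounds $[L\!:\!F]$, by means of $B_N(0)$. If $[L\!:\!F]=2^sm'$ with $m'$ odd, then $\beta(L)>1/(2^sw)$, so (\ref{gal}) gives
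\begin{equation}\label{oddpart}
m'\,n_F\,\big(2^s(\delta_N-h_b)+w^{-1}\log2\big)\le A_b.
\end{equation}
Taking the least tabulated $b$ with $h_b\le\delta_N$, we obtain the bound $m'\le m$.

\begin{center}\small
\begin{tabular}{|c||c|c|c|c||c|c|c||c|c|}
\hline
$N$&$n_1$&$n_2$&$n_F$&$w$&$B_N(\frac12)$&$B_N(\frac13)$&$B_N(\frac14)$&$R$&$m$\\ \hline
69&24&&768&&&&&6&\\
87&72&&2304&&&&&24&\\
95&24&&12288&&&&&22&\\ \hline
83&36&144&144&4&428&971&1680&203&25\\
85&8&64&64&4&462&1120&1900&604&60\\
89&12&48&48&4&523&1380&2520&1694&160\\
91&24&48&48&4&559&1510&3000&2413&170\\
93&24&48&768&16&598&1670&3530&251&67\\
101&84&168&672&16&820&2730&6080&2370&416\\
103&20&20&19200&128&899&3230&7350&165&106\\
107&36&144&8640&16&1110&4030&10600&1931&183\\
109&12&24&12096&32&1240&4520&12300&4018&599\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{solv109}
Let $N=109$ and let $E\subseteq L$ be a Galois field that becomes a $2$-extension of $F_1$ when $F_1$ is adjoined. Then $E\subseteq F_2$.
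\end{lemma}

\proof
The cubic subfield $K$ of $F_1$ is generated by a root $\theta$ of $x^3+x-4$, of discriminant $-436$. We have $(2)=\lambda^2\lambda'$, $(\theta-1)=\lambda$, $(\theta)=\lambda'^2$ and ${\rm N}(\theta+1)=6$, while 5 is inert. The Minkowski bound is below 6, so the class number is 1.

An $\cS_4$-field in $L$ would give $K(\sqrt\alpha)\subseteq L$, with $\alpha$ a nonsquare of square norm. The local conditions at 2 and 109 make all valuations of $\alpha$ even, so we may take $\alpha=\theta$. But $\ord_\lambda(\theta-1)=1$, so $K(\sqrt\theta)$ has conductor $\lambda^4$ at $\lambda$. Hence $G$ has no quotient $\cS_4$.

Let $C$ be a Sylow 3-subgroup of $X=\Gal(EF_1/\Q)$. If $Q=[O_2(X),C]$ were nontrivial, a top chief factor $W$ of $Q$ would yield a quotient $W\rtimes\cS_3\simeq\cS_4$; the extension splits since $C$ is normal in $X/Q$ and has no fixed points on $W$. So $C$ is normal in $X$, and $EF_1$ is the compositum of $F_1$ with a 2-extension of $\Q$.

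The Galois group of that 2-extension is generated by $\sigma_{109}$ and an involution from inertia at 2. So it is dihedral, and cyclic over $\Q(\sqrt{-109})$ with conductor dividing 2. \qed

\section{Stem fields in three special cases}\label{stems}
Write $c$ for complex conjugation.

\begin{lemma}\label{S5}
The group $G$ has no quotient $\cS_5$ with $t=1$ and $g=x^2+x+1$.
\end{lemma}

\proof
We would have $\cD\simeq\cA_4$. So a quintic stem field $K$ has two primes of norm 2 and $\ord_2(d_K)=6$, and 2 splits in $\Q(\sqrt{d_K})$. The values $N=69,87,95$ have $R<60$. Hence $\Q(\sqrt{d_K})=\Q(\sqrt{\pm q})$, with $\pm q=17,89,-7,-31,-103$ for $N=85,89,91,93,103$ respectively. Then $\sigma_q$ is a transposition, and $|d_K|/2^6$ is $q$ or $qq'^2$, where $q'=N/q$. By (\ref{stem}),
$$\log(|d_K|/2^6)>4.27+0.697\,r_1+\sum_{\gp\,\nmid\,2}\omega({\rm N}\gp),$$
with $r_1=3$ when the sign is negative. This leaves only $17\cdot5^2$ and $7\cdot13^2$. In those cases $K$ has primes of norms $q$ and $q'$. It also has a prime of norm 3 or 9, because Frobenius at 3 is odd. The right side then exceeds $6.12>\log425$ and $7.38>\log1183$ respectively. \qed

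\begin{lemma}\label{nonic}
The group $G$ has no quotient $\F_3^2\rtimes D_4$ with $D_4$ acting faithfully.
\end{lemma}

\proof
Since $2\sqrt{109}<21.76$, (\ref{JR}) forces $\beta<1$. This leaves two possibilities:
\begin{enumerate}[(a)]
\item $|\cP|=4$, $t=1$ and $\cD\simeq D_4$;
\item $\cI\simeq C_6$, $\cP$ is generated by a reflection and $\cD\simeq\cS_3\times C_2$.
\end{enumerate}
Let $K$ be the stem field of degree 9 for the affine action. In both cases $\ord_2(d_K)=10$ and $K$ has two primes of norm 2. In case (a) it also has one of norm 4. So $y=\log(|d_K|/2^{10})$ satisfies
$$y>12.21+0.697\,r_1+\sum_{\gp\,\nmid\,2}\omega({\rm N}\gp),$$
and we may add $0.87$ in case (a). A nontrivial $\sigma_q$ contributes $q^3$ to $d_K$ if it is a reflection and $q^4$ if it acts as $-1$. Let $k'$ be the biquadratic subfield of the $D_4$-field. It is ramified at 2. In case (b), 2 splits in one of its quadratic subfields.

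Suppose no $\sigma_q$ acts as $-1$, so $y\le3\log N<14.08$. Then $r_1=1$, so $c$ acts as $-1$ and $k'$ is real. Hence $k'=\Q(\sqrt q,\sqrt{q'})$ with $N=qq'\in\{69,87,91,93,95\}$. As 2 splits in none of its quadratic subfields, (a) holds. But then $y>13.77>3\log95$.

Suppose $\sigma_q$ acts as $-1$. Then $N=qq'$, $k'=\Q(i,\sqrt{q'})$ and $c$ is a reflection, so $r_1=3$. Inertia at 2 and at $q'$ account for the two classes of reflections, so the third nontrivial element of $\Gal(k'/\Q)$ lifts only to elements of order 4. If $q'\equiv3\bmod4$, that element would be $c$. So $(q',q)$ is one of
$$(17,5),\quad(29,3),\quad(13,7),\quad(5,17),\quad(5,19),$$
and $y$ is less than $14.94$, $14.50$, $15.48$, $16.17$, $16.61$ respectively.

Now $K$ has a prime of norm $q$, and (a) holds if $q'\equiv5\bmod8$. If $q'=5$, Frobenius at 3 and at 7 has order 4, so $K$ has primes of norms 3 and 7. The lower bounds for $y$ are therefore $15.0$, $15.1$, $15.6$, $16.7$, $16.7$, a contradiction. \qed

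\begin{lemma}\label{S6}
For $N=109$, the group $G$ has no quotient $\Gamma\simeq\cS_6$ with $t=1$ and $g=x^3+1$.
\end{lemma}

\proof
Let $E$ be the corresponding field, so $\cD\simeq\cA_4\times C_2$. There are two sextic stem fields. On $K$, inertia has orbits of sizes $4,2$; so $\ord_2(d_K)=8$ and there are two primes of norm 2. On $K'$, it has three orbits of size 2 and $\ord_2(d_{K'})=6$. Let $K''$ be the field of degree 15 attached to pairs of embeddings of $K$. On it, inertia has five orbits. The sign character is ramified at 2, so it belongs to $\Q(i)$ or $\Q(\sqrt{-109})$, and $c$ is odd.

The element $\sigma=\sigma_{109}$ is nontrivial, as the maximal $(2,1)$-controlled field is $\Q(i)$ \cite[Prop.~6.2]{BK}. It is not a transposition for $K$, since (\ref{stem}) gives $\log|d_K|>11.1>\log(2^8\cdot109)$. It is not one for $K'$, since $2^6\cdot109<4.9^6$. So $\sigma$ is a double transposition, and the sign character belongs to $\Q(i)$.

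Let $\rho(\cdot)=\dim\Hom(\Gal(L/\cdot),\F_2)$. We claim that
\begin{equation}\label{rk}
\rho(K)\le2,\qquad\rho(K')\le2,\qquad\rho(K'')\le3.
\end{equation}
Put $Z=\Gal(L/E)$. We have $[L\!:\!EF]\le R/360<12$, and $\Gal(EF/E)$ commutes with $\Gal(EF/F)\simeq\cA_6$. So $\cA_6$ acts trivially on the composition factors of $\Hom(Z,\F_2)$. Being perfect, it acts trivially on the whole module.

Let $\chi$ be a quadratic character over one of the three stem fields, with stabilizer $\Gamma_0\simeq\cS_5$ or $\cS_4\times C_2$. Then $\chi|_Z$ is $\Gamma$-invariant, and its transgression in $H^2(\Gamma,\F_2)$ vanishes on $\Gamma_0$. Restriction to $\Gamma_0$ is injective: for $\cS_5$ because $H^2(\cS_n,\F_2)$ is independent of $n\ge4$, and for $\cS_4\times C_2$ because the index is odd. So $\chi|_Z$ extends to $G$, and $\chi\in\Hom(G,\F_2)+\Hom(\Gamma_0,\F_2)$. These two spaces share the sign character, which proves (\ref{rk}).

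If $c$ is a transposition for $K'$, Lemma \ref{grow}ii gives $\rho(K')\ge3-1+1$. So $c$ is a transposition for $K$, and $r_2(K)=1$, $r_2(K'')=4$. Label the embeddings of $K$ so that $\sigma=(12)(34)$. The decomposition group at 109 is even and centralizes $\sigma$. If it fixes 5 and 6, then $\rho(K)\ge2-1+2$. If it is $\langle\sigma,(12)(56)\rangle$, it fixes three pairs and $\rho(K'')\ge5-4+3$. Both contradict (\ref{rk}), so it is cyclic of order 4.

Now consider the second Stiefel--Whitney class $w_2\in{\rm Br}(\Q)[2]$ of the permutation representation of $K$. It vanishes at unramified primes, and at infinity since $c$ has a single eigenvalue $-1$. It vanishes at 109, where the quartic character is trivial on $-1$ and so is a square.

Over the unramified cubic extension of $\Q_2$, it equals $(a,a)+(a,a')+(a',a')$. Here $a\equiv1+2\alpha$ and $a'\equiv1+2\alpha'$ modulo 4, and $\alpha,\alpha'$ span the elements of trace zero in $\F_8$. The Hilbert symbol on such units is ${\rm Tr}(\alpha\alpha')$. Since ${\rm Tr}(\alpha^2)={\rm Tr}(\alpha'^2)=0$ and ${\rm Tr}(\alpha\alpha')=1$, the class $w_2$ is nonzero at 2. This violates reciprocity. \qed

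\section{Nonabelian chief factors}\label{nonab}
Let $L'$ be the maximal 2-extension of $F$ in $L$. We must show that $L'=L$. If not, choose $L''\supsetneq L'$ in $L$, minimal and Galois over $\Q$. Then $M=\Gal(L''/L')$ is a chief factor of $G$ that is not a 2-group, and $|M|\le R$.

\begin{proposition}\label{Pnonab}
The group $M$ is abelian.
\end{proposition}

\proof
Suppose not, so $N\ne69,87,95$. If $M$ is not simple, then $M\simeq\cA_5^2$ and $N=109$. In that case $[L\!:\!F]=3600$ and $\beta(L)>1/512$. But $B_{109}(1/512)<4.2\cdot10^7<3600\,n_F$.

So $M$ is $\cA_7$ or $\PSL_2(z)$ with $z\in\{5,7,8,9,11,13,17,19\}$. Let $\Gamma\subseteq\Aut(M)$ be the image of $G$, with field $E$. Since ${\rm Out}(M)$ is abelian, $\Gamma/M$ has exponent at most 2. For every Galois $F'\subseteq F$, we have $[EF'\!:\!\Q]\ge|M|\,[F'\!:\!\Q]$.

We list the possible inertia groups, using Lemma \ref{poly}i. In $\PGL_2(z)$ with $z$ odd, in $\SL_2(\F_8)$ and in $\Aut(\cA_6)$, a 2-group centralized by a nontrivial element of odd order has order at most 2. Elementary abelian subgroups of order 8 occur only in $\SL_2(\F_8)$ and $\cS_6$ and in groups containing $\cS_6$. In $\SL_2(\F_8)$, wild ramification forces $t=1$, since $\phi\tau\phi^{-1}\equiv\tau^2$ modulo $\cP$. The following cases remain.

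\smallskip
(1) {\em $E$ is plain and $|\cP|\le2$.} Then $\beta(EF_1)>1/2$, while $|M|n_1>B_N(\frac12)$ unless $N=109$ and $M=\cA_5$. In that case $t\le5$, so $\beta\ge3/5$, and $720>641$.

\smallskip
(2) {\em $t=1$ and $g=(x+1)^2$.} Then $\beta(EF_2)$ is at least $1/2$ or $1/3$, according as $F_1$ has $t=1$ or $3$. In each case $60\,n_2$ exceeds the tabulated bound.

\smallskip
(3) {\em $\cI\simeq\cA_4$ or $\cA_4\times C_2$, or $M=\cA_7$ and $\cI\simeq C_3\times C_2^2$.} Adjoining the quadratic field of discriminant $\pm N$ does not change $\beta$. For $\cA_4$ we have $\beta\ge5/6$, so $2|M|<234$ and $M=\cA_5$. As $\phi$ inverts tame inertia, $\Gamma=\cS_5$. Then $\varrho_E\le2^{7/6}\sqrt{109}<23.5$, contrary to (\ref{JR}).

For $\cA_4\times C_2$, adjoining $F_1$ does not enlarge inertia. So $\beta(EF_1)\ge5/12$, whereas $360\,n_1>2090$. In the last case $\beta=1/3$ and $2|M|=5040>4520$.

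\smallskip
(4) {\em $t=1$ and $g=x^2+x+1$.} Here $\beta=1/2$, so $2|M|\le1240$ and $M$ is $\cA_5$, $\PSL_2(7)$ or $\cA_6$. Since $\varrho_E\le2^{3/2}\sqrt{109}<29.6$, (\ref{JR}) excludes $\Gamma=\PSL_2(7)$, $\cA_6$ and $\cS_6$. Lemma \ref{S5} excludes $\cS_5$.

Let $\Gamma=\cA_5$. By Lemma \ref{serre} and (\ref{T2}), $N$ is $93$, $103$ or $107$. For $N=93$, we have $\beta(EF)\ge1/8$ and $60\,n_F>14100>B_{93}(\frac18)$. Otherwise $EJ$ has degree $3600$ and $\beta=1/2$, which is impossible.

In the other cases $\Gamma=\PGL_2(7)$, or $M=\cA_6$ and $\Gamma\not\subseteq\cS_6$. The normalizer of $\cI$ lies in $\PSL_2(7)$ or $\cS_6$, so 2 splits in a quadratic subfield of $E$. Hence $N\in\{85,89,91,93,103\}$. For $N=85,91,93$, the field $F$ has a Galois subfield of degree 4 unramified at 2, and $168\cdot4>598$. For $N=103$ there is one of degree 10, and $1680>899$. For $N=89$, adjoin the Hilbert class field of $\Q(\sqrt{-89})$, which has degree 24 and $g=x+1$. Then $\beta=1/4$ and $168\cdot24>2520$.

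\smallskip
(5) {\em $t=1$, $g=x^3+1$ and $\Gamma\supseteq\cS_6$.} Here $R\ge360$ and adjoining $F_1J$ does not change $g$ if $N\ne109$. For $N=85,89$ we have $\beta(EF_1)=1/4$ and $360\,n_1>B_N(\frac14)$. For $N=91,101,107$ we have $\beta(EF_1J)=1/6$. The degree is at least $8640$, $30240$, $777600$ respectively, while $B_N(\frac16)$ is less than $6750$, $18800$, $38300$.

For $N=109$, we have $\beta(EF_1)=1/4$, which excludes $M=\cA_7$. The group $\cD$ maps onto $\Gal(k/\Q)$, hence onto $\Gamma/M$, and the normalizer of $\cI$ in $\Aut(\cA_6)$ lies in $\cS_6$. So $\Gamma=\cS_6$, contrary to Lemma \ref{S6}.

\smallskip
(6) {\em $\Gamma=\SL_2(\F_8)$, $t=1$ and $g$ is an irreducible cubic.} Here $R\ge504$. By Lemma \ref{serre} and (\ref{T2}), $N=109$ and $g=g_J$. Then $EJ$ has degree $504^2$ and $\beta=1/4$, which is impossible. \qed

\section{Chief factors of odd order}\label{odd}
\begin{proposition}\label{Podd}
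The group $M$ is not of the form $\F_p^d$ with $p$ odd.
\end{proposition}

\proof
Suppose it is. Let $H\subseteq\GL(M)$ be the image of $G$, an irreducible group with field $F_H\subseteq L'$. Put
$$U=\Gal(F_HF/F),\qquad U_j=\Gal(F_HF_j/F_j)\quad(j=1,2).$$
Then $U$ is a 2-group and $|U||M|\le R$. If $H$ is solvable, the $U_j$ are 2-groups as well.

The group $X=\Gal(L'/F_HF_1)$ centralizes $M$, and its composition factors are among $C_2$, $\cA_5$ and $\SL_2(\F_8)$. So $H^1(X,\F_p)=H^2(X,\F_p)=0$. Hence $M$ descends: there is a Galois field $E\subseteq L$ with $\Gal(E/F_HF_1)=M$ that is disjoint from $L'$ over $F_HF_1$. We use two remarks repeatedly.
\begin{itemize}
\item Passing from $F_HF_1$ to $E$ does not change wild inertia. It changes $t$ only if $M$ is ramified at 2. In that case $M^\cP\ne0$ and $\phi$ has eigenvalue 2 on $M$.
\item If $H$ is solvable with nonabelian Sylow 2-subgroups, then $U_1\ne1$ and $M^{U_1}=0$. So the extension splits, and $M\rtimes H$ is a quotient of $G$.
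\end{itemize}

\medskip
{\bf Step 1: $d\ge2$.} If $d=1$, then $F_H\subseteq k$ and $\Gal(E/k)$ is a central extension of $C=\Gal(F_1/k)$. If it is abelian, its eigenspaces under $\Gal(k/\Q)$ give abelian extensions of quadratic fields, so $E\subseteq F_1$, which is absurd. Otherwise $C$ is not cyclic, so $N=87$ and $M\simeq\wedge^2C$. Then $F_H=\Q(\sqrt3)$ and $M^\cP=0$. Thus $E$ has degree 216 and $\beta=1$, contrary to (\ref{unif}). So $d\ge2$, and $H$ is nonabelian since $G^{ab}$ has exponent 2.

\medskip
{\bf Step 2: $F_H$ is plain unless $N=91$ or $101$.} Otherwise $F_1$ has $t=3$, so $N=83$, $95$ or $107$. As $F$ is plain, $1\ne[\cP,\tau]\subseteq U$. For $N=95$ this gives $|U||M|\ge36>R$. For $N=83,107$, the element $\tau$ is the cube of an element of order 9, which then acts faithfully on $U$. So $|U|\ge64$ and $|M|\le30$. But then $\GL(M)$ has no element of order 9.

When $F_H$ is plain, $\cP$ is diagonalizable on $M$. Its character group is generated by the at most $d$ characters occurring in $M$, and $\phi$ permutes these.

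\medskip
{\bf Step 3: $H$ is solvable.} Otherwise $J\subseteq F_H$, so $g_J$ divides $g_{F_H}$. For $N=109$, the order of $\phi$ on $\cP$ is divisible by 7. So $d\ge7$ and $|M|>m$.

For $N=103,107$, that order is divisible by 3, so $d\ge3$. Also $d\le4$ by the bound $m$, so $g_{F_H}\mid x^3+1$ and $\beta(E)>1/8$. Since 5 divides $|H|$, we have $|M|\ge81$. Thus $[E\!:\!\Q]\ge81\cdot60\,n_1$, which is $97200$ or $174960$. But $B_{103}(\frac18)<51800$ and $B_{107}(\frac18)<95300$.

\medskip
{\bf Step 4: reductions.} For $N=109$, Lemma \ref{solv109} shows that $H$ is a quotient of $D_{12}$. Since $|M|<5^4$, we get $d=2$.

For $N=103$, we claim that $|M|<81$. If $U\ne1$, then (\ref{oddpart}) with $s\ge1$ and $b=28$ gives $|M|<65$. If $U=1$, then $H$ is a quotient of the solvable factor of $\Gal(F/\Q)$. This has a normal subgroup $C_2^4$ with quotient $\Gal(F_1/\Q)$. Nontrivial characters of $C_2^4$ have at least five conjugates, so $F_H\subseteq F_1$. Then $\beta(E)>1/2$ and $20|M|\le899$.

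In general $|M|<625$. The case $|M|=3^5$ could arise only for $N=101$, where 5 does not divide $|H|$. So $d\le4$. Moreover, if $d\ge3$, then either $|M|=27$, or $|M|\ge81$ and $N\in\{89,91,101,107\}$.

\medskip
{\bf Step 5: $|M|\ne27$.} The solvable irreducible subgroups of $\GL_3(\F_3)$ whose abelianization has exponent 2 are $\cS_4$ and $\cS_4\times C_2$. Consider the field with group $M\rtimes H$. Its wild inertia has order at most 8, and at most 4 if $H=\cS_4$.

If $H=\cS_4\times C_2$, then $M\rtimes H\simeq\cS_3\wr\cS_3$. We have $\beta\ge1/4$, because a plain inertia group with $|\cP|=8$ has $t=1$. So $\varrho\le2^{7/4}\sqrt{109}<35.2$, contrary to (\ref{JR}).

If $H=\cS_4$, then (\ref{JR}) forces $\beta<1/2$. So the field is plain, $|\cP|=4$, and $M$ is ramified at 2. Since $M^\cP\ne0$, the group $\cP$ contains a transposition. The cubic subfield is then wildly ramified, so $N=89$. Now $|U_2|\ge4$ and $\beta(EF_2)>1/4$, whereas $4\cdot27\cdot48>2520$.

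\medskip
{\bf Step 6: $F_H$ is plain.} Suppose not, so $N=91$ or $101$. Let $F'=F_1$ if $d=2$ and $F'=F_2$ if $d\ge3$. Its wild inertia group $\cP'$ has order 2 or 4 respectively. We work with inertia in $F_HF'$.

By Lemma \ref{poly}iii, $\cI^1$ acts by signs on each irreducible $\cI$-constituent of $M\otimes\overline\F_p$. Some constituent has dimension above 1, and $d\le4$. So $\phi^2$ preserves the isomorphism class of every constituent, and so does $\phi$ if $d=2$. Hence $\phi^2$, respectively $\phi$, centralizes $\cI^1$. By Lemma \ref{poly}iii, the surjection $\cI^1\to\cP'$ is an isomorphism.

We can therefore twist each constituent by a character of $\cP'$ to make it trivial on $\cI^1$. The twist has a single break, less than 1, and integral Swan conductor. So its break is at most $1-1/d$, and
\begin{equation}\label{slope}
|\cI^u|\le|\cP'|\qquad\text{for }u>1-1/d.
\end{equation}

Let $d=2$. Then $[\cP,\tau]$ is the quaternion group $Q_8$ and $H$ has projective image $\cS_4$. The group $H/Q_8$ has commutator subgroup $C_3$, so it is a quotient of $\Gal(F_1/\Q)$. Thus $U_1=Q_8$, $|\cP|\le16$ and $M^\cP=0$. By Lemma \ref{poly}ii and (\ref{slope}),
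$$\beta(E)\ge\tfrac1{48}+\tfrac13\cdot\tfrac1{16}+\tfrac16\cdot\tfrac14+\tfrac12\cdot\tfrac12=\tfrac13.$$
But $[E\!:\!\Q]\ge72\,n_1>B_N(\frac13)$.

Let $d\ge3$, so $[EF_2\!:\!\Q]\ge81\,n_2|U_2|$ and $|U_2|\ge4$. We have $\beta(EF_2)\ge3/(4|U_2|)$ by Lemma \ref{poly}ii, and $\beta(EF_2)\ge1/16$ by (\ref{slope}). For both values of $N$ and $\beta=\frac3{16},\frac3{32},\frac1{16}$, the ratio $B_N(\beta)/(81\,n_2)$ is less than $2$, $6$, $13$ respectively. This excludes $|U_2|=4$, $|U_2|=8$ and $|U_2|\ge16$.

\medskip
{\bf Step 7: $d=2$.} Otherwise $|M|\ge81$ and $N\in\{89,91,101,107\}$. The residue degree of $F_HF_2$ at 2 is a power of 2, so $g_{F_H}=(x+1)^a$ with $a\le4$. If $a\le2$, then $\beta(EF_2)>1/4$, whereas $81\,n_2>B_N(\frac14)$.

If $a=3$ or $4$, then $\phi$ permutes four characters of $\cP$ cyclically, so $M^\cP=0$. The local degree of $F_HF_2$ is divisible by $2^{a+2}$, while that of $F_2$ has 2-part at most 8. So $|U_2|\ge2^{a-1}$, and $[EF_2\!:\!F_2]$ is at least $324$ or $648$ respectively. For $N=89,91,101$, we have $\beta(EF_2)\ge\frac43\,2^{-a}$, while
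$$B_N(\tfrac16)<200\,n_2,\qquad B_N(\tfrac1{12})<600\,n_2.$$
For $N=107$, we adjoin $J$ too. Then $\beta(EF)\ge\frac13\,2^{-a}$, while
$$B_{107}(\tfrac1{24})<200\,n_F,\qquad B_{107}(\tfrac1{48})<600\,n_F.$$

\medskip
So $F_H$ is plain and $d=2$. Let $\cP$ now be the wild inertia group in $H$. Its order is at most 4 and $g_{F_H}\mid(x+1)^2$.

\medskip
{\bf Step 8: $p\ge5$.} Suppose $p=3$. The group $H$ has no quotient $C_3$. If it is a 2-group, it is generated by inertia groups and hence by involutions. So $H$ is $D_4$ or $\GL_2(3)$, and Lemma \ref{nonic} excludes $D_4$.

Let $H=\GL_2(3)$. If $|\cP|\le2$, the field with group $M\rtimes H$ has $\beta\ge2/3$. Its root discriminant is then at most $2^{4/3}\sqrt{109}<26.4$, contrary to (\ref{JR}). If $|\cP|=4$, then $\cP$ contains a reflection and the cubic subfield of $F_H$ is wildly ramified. So $N=87$ or $89$. No $\cS_4$-field over that cubic field lies in $F$, so $U\supseteq Q_8$. For $N=87$ this gives $72\le R$. For $N=89$, we get $\beta(EF)=1/2$ and $72\cdot48\le523$. Both are false.

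\medskip
{\bf Step 9: $|\cP|\le2$.} Suppose $|\cP|=4$, so that $M^\cP=0$ and the Sylow 2-subgroups of $H$ are nonabelian. Then $\beta(EF_2)$ is at least $1/2$ or $1/3$, according as $F_1$ has $t=1$ or $3$, and $[EF_2\!:\!\Q]=p^2|U_2|\,n_2$. For $N=103$ we have $U_2\ne1$, and for $N=109$ we have $U_2=1$. The table now leaves only $U_2=1$, $p\le7$ and $N\in\{91,107,109\}$.

For $N=107$, a 2-dimensional irreducible representation of $\Gal(F_2/\Q)$ is trivial on the normal subgroup $\Gal(F_2/F_1)\simeq C_2^2$. Its image has abelian Sylow 2-subgroups, so this case is excluded. For $N=91,109$, the group $H$ is a quotient of $D_4\times\cS_3$ or $D_{12}$. As $D_{12}$ requires $p\ge11$, we get $H=D_4$.

Take the field with group $M\rtimes H$, and adjoin $k$ if $N=91$ or $F_1$ if $N=109$. The result has degree $n\ge400$ and decomposition group $D_4$ at 2, with $\beta=1/2$. It has $n/8$ primes of norm 4. For $b=10$ we have $\omega(4)>1.26$, so (\ref{EF}) gives
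$$n\,(\delta_{109}+\tfrac12\log2+0.157-h_{10})\le A_{10}.$$
Thus $n<362$, a contradiction.

\medskip
{\bf Step 10: conclusion.} Now $E$ is plain, with $g=x+1$. Suppose $M$ is unramified at 2. If $F_1$ has $t=1$, then $\beta(E)=1$ and $25\,n_1>143$. If it has $t=3$, then $\beta(E)=2/3$ and $25\,n_1>484$. Both contradict (\ref{unif}).

So $M$ is ramified and $\phi$ has eigenvalue 2 on it. For $N=109$, the residue degree of $F_2$ is 2, which forces $p=3$. In general, if $p=5$, the order of $\phi$ in $H$ is divisible by 4 and so $U_1\ne1$. Hence $[E\!:\!\Q]\ge49\,n_1$, with $\beta(E)>1/2$. The table leaves only $N=85$.

There $H$ is a nonabelian 2-group, so $U_1\ne1$ and $[E\!:\!\Q]\ge16p^2$. If $p\ge7$, this exceeds $462$. If $p=5$, then $\beta(E)=3/5$, whereas $400>285>B_{85}(\frac35)$. \qed

\medskip
\noindent{\em Proof of Theorem {\rm\ref{main}}.}
By Props.~\ref{Pnonab} and \ref{Podd}, $L/F$ is a 2-extension. Hence so is $L/F_1J$, and $\overline G$ is the quotient of $\Gal(F_1J/\Q)$ by its largest normal 2-subgroup. This is the group in the table.

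Over $\overline\F_2$, the irreducibles of $\overline G$ are tensor products of irreducibles of its factors. For $D_n$ with $n$ odd, the nontrivial ones are 2-dimensional. For $\SL_2(\F_{2^a})$, they are products of distinct Frobenius twists of the natural module. Collecting Galois conjugates gives the listed dimensions over $\F_2$. A dihedral factor is ramified at exactly the odd primes dividing its $\Delta$, which determines the bad primes. \qed

\section{Some open levels}\label{open}
The natural goal is to treat every $N$ with $4\sqrt N<8\pi e^\gamma$, that is, $N\le123$. We have not achieved this: the values $105$, $111$, $113$, $115$, $119$ and $123$ remain.

\vspace{5pt}
{\bf Q1}. For these $N$, is $\overline G$ still cut out by $2$-dimensional representations over $\overline\F_2$?

\vspace{5pt}
\noindent For $N=113$, the construction of \S\ref{known} gives a field of degree $16128$, while the bound on $[L\!:\!\Q]$ is near $10^9$. That leaves room for chief factors such as $\cA_8$, $\PSL_3(4)$ and ${\rm PSU}_4(2)$, which our estimates do not exclude. We have nothing to add on the finiteness of $L$ for $N=127$, a question raised in \cite{BK}.

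GRH enters only through (\ref{EF}), applied to subfields of $L$. Proofs of the Riemann hypothesis for Dedekind zeta functions have recently been announced \cite{ERH}. We have not checked them, and have kept GRH as a hypothesis.

\begin{thebibliography}{BK1}
\bibitem[BK]{BK} A. Brumer and K. Kramer, Arithmetic of division fields, Proc. Amer. Math. Soc. 140 (2012); arXiv:1102.4557.
\bibitem[BK1]{BK1} A. Brumer and K. Kramer, Non-existence of certain semistable abelian varieties, Manuscripta Math. 106 (2001).
\bibitem[Car]{Car} H. Carayol, Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires, Duke Math. J. 59 (1989).
\bibitem[Ed]{Ed} B. Edixhoven, The weight in Serre's conjectures on modular forms, Invent. Math. 109 (1992).
\bibitem[ERH]{ERH} Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications, preprint, arXiv:2612.28560.
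\bibitem[Fo]{Fo} J.-M. Fontaine, Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$, Invent. Math. 81 (1985).
\bibitem[Gro]{Gro} A. Grothendieck, Mod\`eles de N\'eron et monodromie, SGA 7, Exp. IX, Lecture Notes in Math. 288.
\bibitem[JR]{JR} J. W. Jones and D. P. Roberts, A database of number fields, LMS J. Comput. Math. 17 (2014), 595--618.
\bibitem[KM]{KM} K. S. Kedlaya and A. Medvedovsky, Mod-2 dihedral Galois representations of prime conductor, arXiv:1806.04653.
\bibitem[KW]{KW} C. Khare and J.-P. Wintenberger, Serre's modularity conjecture I, II, Invent. Math. 178 (2009).
\bibitem[KK]{KK} K.-S. Kim and J. K\"onig, Some examples of quadratic fields with finite nonsolvable maximal unramified extensions II, arXiv:1709.08453.
\bibitem[Kis]{Kis} M. Kisin, Modularity of 2-adic Barsotti--Tate representations, Invent. Math. 178 (2009).
\bibitem[Od]{Od} A. M. Odlyzko, Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results, S\'em. Th\'eor. Nombres Bordeaux 2 (1990).
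\bibitem[Poi]{Poi} G. Poitou, Sur les petits discriminants, S\'em. Delange--Pisot--Poitou 18 (1976/77), Exp. 6.
\bibitem[Sch]{Sch} R. Schoof, Abelian varieties over $\Q$ with bad reduction in one prime only, Compositio Math. 141 (2005).
\bibitem[Ser]{Ser} J.-P. Serre, Local Fields, Graduate Texts in Math. 67, Springer, 1979.
\bibitem[St]{St} W. Stein, Characteristic polynomials of $T_p$ on $S_2(\Gamma_0(N))$, tables at \texttt{williamstein.org/Tables}.
\end{thebibliography}

\end{document}
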